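# A short proof of the Budur–Wang theorem on very affine surfaces with negative Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budur and Wang disproved a conjecture of Huh and Sturmfels by constructing, for each odd $n$, a closed irreducible surface $U_n\subset(\mathbb C^*)^4$ with $\chi(U_n)=(3-n)/2$. Their proof determines the singularities of $U_n$. We obtain the formula from a single count, $n\,\chi(U_n)=n-\binom n2$, which rests on the fact that a quadratic polynomial has at most two roots. No singularity has to be found or examined.

## 1. The theorem and earlier work

Let $X$ be a closed irreducible subvariety of a complex algebraic torus. If $X$ is a local complete intersection, then $(-1)^{\dim X}\chi(X)\ge 0$. This follows from work of Loeser–Sabbah [LS] and Gabber–Loeser [GL]; for smooth $X$, see also Huh [Hu]. Huh and Sturmfels [HS] conjectured that the inequality holds for every $X$. Budur and Wang showed that it fails by an arbitrarily large amount.

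**Theorem** (Budur–Wang [BW1, Theorem 2.1]). *Let $n\ge1$ be odd. Put*
$$U=\{(w,x,y,z)\in(\mathbb C^*)^4 : w+y=x+z=1\},$$
$$p:(\mathbb C^*)^4\to(\mathbb C^*)^4,\qquad p(w,x,y,z)=(w^n,\ w/x,\ wy,\ wz).$$
*Then $U_n=p(U)$ is a closed irreducible surface, and $\chi(U_n)=\dfrac{3-n}{2}$.*

The simplest earlier proof that I know of is the original one. It shows that $U_n$ is obtained from $U$ by gluing $(n-1)/2$ pairs of points, each pair giving a transverse double point. The sequel [BW2, §3] derives the formula from the same description. A recent tropical analogue, due to Hiatt, Simpson, Wang and Wu [HSWW, §2], is also computed by listing the glued points.

**What is new.** The surfaces and the formula are due to Budur and Wang, and so is the intersection pattern of the translates of $U$ that we reprove below. The proof given here has two new steps.

1. We compute the Euler characteristic of the $n$-sheeted cover $p^{-1}(U_n)$. This removes the analysis of the map $U\to U_n$ altogether.
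2. We read a point of the torus as a pair of quadratic polynomials. The intersection pattern then becomes evident, with no system of equations to solve.

No result of [BW1] is used.

**Conventions.** We write $\chi$ for the ordinary Euler characteristic in the classical topology. We use three textbook rules for complex affine algebraic sets:

- $\chi(X\times Y)=\chi(X)\chi(Y)$;
- $\chi$ satisfies inclusion–exclusion for finite unions of closed algebraic subsets;
- $\chi(Y)=n\,\chi(X)$ if $Y\to X$ is an $n$-sheeted covering.

For finite cell complexes these follow by counting cells [Ha, §2.2]. They apply here because an affine algebraic set, together with finitely many closed algebraic subsets, deformation retracts onto a finite complex with corresponding subcomplexes (see [BCR, Chapter 9]).

## 2. The proof

The map $p$ is the automorphism $(w,x,y,z)\mapsto(w,w/x,wy,wz)$ of the torus, followed by the $n$-th power map in the first coordinate. So $p$ is a group homomorphism, a finite morphism, and an $n$-sheeted covering. Since $U\cong(\mathbb C\setminus\{0,1\})^2$, we have $\chi(U)=(-1)^2=1$, and by finiteness $U_n$ is a closed irreducible surface.

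The preimage $p^{-1}(U_n)$ is the union of the translates of $U$ by the kernel of $p$, namely
$$V_\zeta=(\zeta,\zeta,\zeta^{-1},\zeta^{-1})\cdot U=\{\zeta^{-1}w+\zeta y=\zeta^{-1}x+\zeta z=1\},\qquad \zeta^n=1 .$$
Identify the point $(w,x,y,z)\in(\mathbb C^*)^4$ with the pair of quadratics
$$P(t)=yt^2-t+w,\qquad Q(t)=zt^2-t+x .$$
Then **$V_\zeta$ is the set of pairs having $\zeta$ as a common root.** It follows that:

- No three of the $V_\zeta$ meet, because a quadratic has at most two roots.
- Any two meet in exactly one point. Indeed, two roots $\zeta\ne\eta$ and the linear coefficient $-1$ determine the quadratics:
$$P=Q=\frac{(t-\zeta)(t-\eta)}{\zeta+\eta}.$$
Here $\zeta+\eta\neq0$ because $n$ is odd, and all the coefficients are nonzero.

Each $V_\zeta$ is a copy of $U$, so the covering rule and inclusion–exclusion give
$$n\,\chi(U_n)=\chi\Big(\bigcup_{\zeta^n=1}V_\zeta\Big)=n-\binom n2 .$$
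Dividing by $n$ gives $\chi(U_n)=(3-n)/2$. $\qquad\blacksquare$

## 3. Comparison with the original proof

Both proofs use the kernel of $p$ and the value $\chi(U)=1$. The table lists the other steps of [BW1, §3], where $\xi$ is a generator of the kernel.

| Step in [BW1] | In Section 2 |
|---|---|
| Solve four linear equations for $U\cap\xi^iU$, and compare the solutions to exclude triple intersections (Lemma 3.1). | Read off from the roots of a quadratic. |
| Check that the intersections are transverse (Lemma 3.1). | Not needed. |
| Show that $U\to U_n$ is an isomorphism away from these intersections (Corollary 3.2). | Not needed. |
| Identify the analytic germ of $U_n$ at each remaining point (Corollary 3.2). | Not needed. |
| Determine which intersections have the same image, by pairing $i$ with $n-i$ (Corollary 3.2). | Not needed. |
| Recognise $U_n$ as $U$ with pairs of points glued, and compute $\chi$. | Inclusion–exclusion and division by $n$. |

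The only tool added is the multiplicativity of $\chi$ under finite coverings. The saving comes from the fact that $p$ is a covering of the whole torus. It therefore restricts to a covering over $U_n$, whatever the singularities of $U_n$ are.

## 4. The same count for every $n$ and every dimension

This section is not needed for the theorem. For arbitrary $n,d\ge1$, let $U_{n,d}\subset(\mathbb C^*)^{2d}$ be the image of $\{w_i+y_i=1,\ 1\le i\le d\}$ under the map
$$(w_1,\dots,w_d,y_1,\dots,y_d)\longmapsto(w_1^n,\ w_1/w_2,\dots,w_1/w_d,\ w_1y_1,\dots,w_1y_d).$$
Thus $U_{n,2}=U_n$.

**Proposition.** *The set $U_{n,d}$ is a closed irreducible variety of dimension $d$, and*
$$\chi(U_{n,d})=(-1)^d-\Big\lfloor\frac{n-1}{2}\Big\rfloor .$$

*Proof.* The map is again a finite $n$-sheeted covering, which gives the first assertion. The preimage of $U_{n,d}$ is the union, over $\zeta^n=1$, of the sets $V_\zeta\cong(\mathbb C\setminus\{0,1\})^d$ on which $\zeta$ is a common root of the $d$ quadratics $y_it^2-t+w_i$.

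As before, no three of these sets meet, and for $\zeta\ne\eta$ the intersection $V_\zeta\cap V_\eta$ is one point if $\zeta+\eta\ne0$. It is empty if $\zeta+\eta=0$, because a quadratic with roots $\pm\zeta$ has no linear term. There are $n\lfloor (n-1)/2\rfloor$ unordered pairs of the first kind. Hence
$$n\,\chi(U_{n,d})=n(-1)^d-n\Big\lfloor\frac{n-1}{2}\Big\rfloor .\qquad\blacksquare$$

For even $d$, the signed Euler characteristic of $U_{n,d}$ tends to $-\infty$ as $n$ grows. Taking the product with the curve $\{w+y=1\}\subset(\mathbb C^*)^2$ raises the dimension by one and preserves the signed Euler characteristic. So the conjecture fails by an arbitrarily large amount in every dimension at least $2$.
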